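# Sequence entropy and the splitting of doubly stochastic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frej and Huczek proved that a doubly stochastic operator has zero entropy along every sequence if and only if it is the direct sum of a discrete spectrum part and a strongly stable part. We replace this equivalence by a two-sided inequality with optimal constants, and we compute the supremum of the sequence entropies exactly. Both results hold for arbitrary semigroups of operators. For one operator, zero entropy along a single sequence already forces a splitting into an automorphism and a strongly stable part, and no weaker condition on sequence entropies does. This optimality follows from a complete answer to a question of Austin on tail boundaries.

## 1. Introduction

### Definitions

Let $(X,\Sigma,\mu)$ be any probability space. A *Markov*, or doubly stochastic, operator is a positive operator on $L^1(\mu)$ that fixes $1$ and preserves the integral. Partitions are finite, σ-algebras are taken modulo null sets, and logarithms are natural. We write $E_{\mathcal C}$ for conditional expectation, and $\alpha\subset\mathcal C$ if the partition $\alpha$ is $\mathcal C$-measurable.

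A *collection* is a tuple $F=(f_1,\dots,f_r)$ of measurable functions $X\to[0,1]$. Let $\alpha_F$ be the partition of $\hat X=X\times[0,1]$ generated by the sets $\{(x,t):t<f_i(x)\}$. For an increasing sequence $A=(t_1<t_2<\cdots)$ of nonnegative integers put, as in [DF, FH],
$$h_A(T,F)=\limsup_n\frac1nH\Big(\bigvee_{i\le n}\alpha_{T^{t_i}F}\Big),\qquad h_A(T)=\sup_Fh_A(T,F).$$
The sequence $(0,1,2,\dots)$ gives $h(T,F)$ and $h(T)$.

Let $\mathcal S$ be any semigroup of Markov operators containing the identity. Define
$$w(F)=\sup_{T_1,T_2,\ldots\in\mathcal S}\limsup_n\frac1nH\Big(\bigvee_{i\le n}\alpha_{T_iF}\Big),$$
$$h^*(\mathcal S,F)=\inf_{R\in\mathcal S}w(RF),\qquad h^*(\mathcal S)=\sup_Fh^*(\mathcal S,F).$$
The infimum discards transient behaviour. It has no effect for groups. For $\mathcal S=\{T^n:n\ge0\}$, Lemma 2 gives $h^*(\mathcal S,F)=\max_Ah_A(T,F)$, so $h^*(\mathcal S)=\sup_Ah_A(T)$.

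Two σ-algebras $\mathcal K\subset\mathcal D$ are attached to $\mathcal S$. The first comes from the Jacobs–de Leeuw–Glicksberg theorem [EFHN, Chapters 13 and 16]:

> **(J)** The weak operator closure of $\mathcal S$ on $L^2$ contains a conditional expectation $E_{\mathcal K}$ that commutes with $\mathcal S$, and $\mathcal S$ acts on $L^2(\mathcal K)$ by unitary operators with precompact orbits.

The range and kernel of $E_{\mathcal K}$ are the reversible and almost weakly stable parts. The second is the *deterministic* σ-algebra
$$\mathcal D=\{B: T1_B\text{ is an indicator for all }T\in\mathcal S\}.$$
Put $H(\mathcal D|\mathcal K)=\sup_{\alpha\subset\mathcal D}H(\alpha|\mathcal K)$.

We say that $\mathcal S$ **splits** if every $T\in\mathcal S$ acts on $\mathcal D$ as an automorphism and
$$\inf_{T\in\mathcal S}\|Tf\|_2=0\quad\text{whenever }E_{\mathcal D}f=0.$$
By density of bounded functions, the same then holds in every $L^p$, $1\le p<\infty$. For one operator, splitting means that its completely non-unitary part is strongly stable.

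For one operator $T$, let $\partial T$ denote its *backward tail boundary*. This is the shift of the stationary Markov chain of $T$, restricted to the σ-algebra of the remote past. It is an automorphism, and $T|_{\mathcal D}$ is a possibly non-invertible factor of it.

### Previous results

* Extending Kushnirenko's theorem [Ku], Frej and Huczek [FH] proved that $h_A(T)=0$ for all $A$ if and only if $T$ splits and $\mathcal D=\mathcal K$.
* For an ergodic transformation, $\sup_Ah_A$ is $\log k$ or $\infty$ [Pi], and it is a conditional entropy over the Kronecker factor [HMY]. Liu, Wang and Xu [LWX] proved the corresponding result for measure-preserving actions of countable groups.
* Makarov [Ma] proved $h(T)\le h(\partial T)$, and Austin [Au] proved equality. Austin asked which extensions arise as $\partial T\to T|_{\mathcal D}$. He noted that relatively Bernoulli extensions do, and suspected that all such extensions are relatively mixing.
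* For trivial $\mathcal D$, Vershik [Ve] stated that a nontrivial boundary has positive entropy, and announced the K-property. He constructed examples from a class of K-automorphisms.

### New results

**Theorem A.** *For every semigroup $\mathcal S$ and every measurable $f:X\to[0,1]$,*
$$2\log2\,\inf_{T\in\mathcal S}\|T(f-E_{\mathcal K}f)\|_1\ \le\ h^*(\mathcal S,f)\ \le\ \frac{\pi}{\sqrt3}\,\inf_{T\in\mathcal S}\|T(f-E_{\mathcal K}f)\|_2 .$$
*Both constants are optimal, already for one operator.*

**Theorem B.** *For every semigroup $\mathcal S$,*
$$h^*(\mathcal S)=\begin{cases}H(\mathcal D|\mathcal K)&\text{if }\mathcal S\text{ splits},\\ \infty&\text{otherwise.}\end{cases}$$
*Suppose $\mathcal S$ is ergodic, that is, it fixes only constants. Then $h^*(\mathcal S)\in\{0,\log2,\log3,\dots,\infty\}$. The value is $\log k$ if and only if $\mathcal S$ splits and $\mathcal D=\mathcal K\vee\xi$, where $\xi$ is a partition into $k$ sets of equal measure, independent of $\mathcal K$.*

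The theorem of [FH] is the case of one operator and the value $0$. On a standard space, Theorem B says that an ergodic $T$ has $\sup_Ah_A(T)=\log k$ exactly when it is the sum of a strongly stable operator and an automorphism that is a $k$-point extension of its Kronecker factor.

**Theorem C.** *Let $T$ be a Markov operator, and let $\Pi$ be the Pinsker σ-algebra of the endomorphism $T|_{\mathcal D}$.*

**(a)** *For every $A$, $h_A(T)=h_A(\partial T)$.*

**(b)** *For every measurable $f:X\to[0,1]$,*
$$2\log2\,\lim_n\|T^n(f-E_\Pi f)\|_1\le\sup_kh(T^k,f)\le\frac\pi{\sqrt3}\lim_n\|T^n(f-E_\Pi f)\|_2 .$$

**(c)** *The following are equivalent:*

1. *$h_A(T)=0$ for at least one $A$;*
2. *$h(T)=0$;*
3. *$T$ splits and the automorphism $T|_{\mathcal D}$ has zero entropy.*

*These conditions also hold if $h_A(T)<\infty$ for one $A$ whose gaps tend to infinity.*

For an automorphism $\tau$ and a partition $\gamma$, write $\gamma_p^q=\bigvee_{j=p}^q\tau^{-j}\gamma$. The next theorem answers Austin's question. It assumes neither ergodicity nor invertibility of the factor.

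**Theorem D.** *Let $\tau$ be an automorphism of a standard probability space, and let $\mathcal C$ be a σ-algebra with $\tau^{-1}\mathcal C\subset\mathcal C$. There exist a Markov operator $T$ and an isomorphism of $\tau$ with $\partial T$ carrying $\mathcal C$ to $\mathcal D$ if and only if*
$$\bigcap_p(\mathcal C\vee\gamma_p^\infty)=\mathcal C\quad\text{for every partition }\gamma.\tag{K}$$

**Corollary E.** *If $T$ acts on a standard space and $h(T)>0$, there is a Markov operator $T'$ that does not split and has $h_A(T')=h_A(T)$ for all $A$.*

So zero entropy is the weakest condition on the numbers $h_A(T)$ that forces splitting.

## 2. Static estimates

We use the chain rule and martingale convergence for entropy freely. We also use the following standard facts (see [EFHN]).

* The common fixed space of a family of Markov operators is $L^2$ of a σ-algebra.
* A Markov operator that is isometric on $L^2(\mathcal C)$ is induced there by an embedding of measure algebras.
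* A Hilbert space contraction that maps a closed subspace isometrically onto itself commutes with the projection onto it.

Let $\phi(s)=-s\log s$. Since $\int_0^1(\phi')^2=1$, we have $|\phi(s)-\phi(s')|\le|s-s'|^{1/2}$ on $[0,1]$. For a finite family $u=(u_a)$ of $[0,1]$-valued functions put
$$H(u|\mathcal G)=\sum_a\int\phi(E_{\mathcal G}u_a).$$
For the indicators of a partition this is the usual conditional entropy. For every $\mathcal G$,
$$|H(u|\mathcal G)-H(v|\mathcal G)|\le\sum_a\|u_a-v_a\|_1^{1/2}.\tag{1}$$

For $a\in\{0,1\}^r$ and $c\in[0,1]^r$, let $\chi_a(c,t)$ be $1$ if $(1_{t<c_i})_i=a$, and $0$ otherwise. The atoms of $\alpha_F$ have indicators $u^F_a(x,t)=\chi_a(F(x),t)$, and
$$\int_0^1|\chi_a(c,t)-\chi_a(c',t)|\,dt\le\sum_i|c_i-c_i'|.\tag{2}$$
Write $\|F-G\|=\sum_i\|f_i-g_i\|_1$. Then (1) and (2) give
$$|H(\alpha_F|\mathcal G)-H(\alpha_G|\mathcal G)|\le2^r\|F-G\|^{1/2},\qquad H(\alpha_F|\alpha_G)\le2^r\|F-G\|^{1/2}.\tag{3}$$

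Let $\hat{\mathcal C}=\mathcal C\otimes\mathrm{Borel}[0,1]$, and let $\alpha_F^t$ be the partition of $X$ generated by the sets $\{f_i>t\}$. Define
$$\Phi(F|\mathcal C)=H(\alpha_F|\hat{\mathcal C})=\int_0^1H(\alpha_F^t|\mathcal C)\,dt.$$
For one function and trivial $\mathcal C$, this is the cumulative paired entropy of [KM]. The logistic upper bound below is known in that setting.

**Lemma 1.** *For $f:X\to[0,1]$ and any $\mathcal C$,*
$$2\log2\,\|f-E_{\mathcal C}f\|_1\le\Phi(f|\mathcal C)\le\frac\pi{\sqrt3}\|f-E_{\mathcal C}f\|_2.$$

*Proof.* By passing to the conditional distribution of $f$ and using Jensen's inequality, we may assume that $\mathcal C$ is trivial. Let $\Psi(t)=\mu(f\le t)$ and $\eta(v)=\phi(v)+\phi(1-v)$, so that $\Phi=\int_0^1\eta(\Psi(t))\,dt$.

The expansion
$$\log2-\eta\Big(\frac{1+s}2\Big)=\sum_{k\ge1}\frac{s^{2k}}{2k(2k-1)}\le s^2\log2$$
gives the standard bound $\eta(v)\ge4\log2\cdot v(1-v)$. If $f'$ is an independent copy of $f$, then
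$$2\int_0^1\Psi(1-\Psi)=\mathbb E|f-f'|\ge\|f-\mathbb Ef\|_1.$$
This proves the lower bound.

Let $\ell(s)=\log\frac s{1-s}$. Then $\eta(v)=\int_v^1\ell$, $\int_0^1\ell=0$ and $\int_0^1\ell^2=\pi^2/3$. If $q$ is the quantile function of $f$, Fubini's theorem gives
$$\Phi=\int_0^1q\ell=\int_0^1(q-\mathbb Ef)\,\ell.\tag{4}$$
Cauchy–Schwarz gives the upper bound. ∎

## 3. Proof of Theorem A

Note that $w(RF)\le w(F)$ for $R\in\mathcal S$. The greedy selection in the next lemma goes back to [Ku, HMY].

**Lemma 2.** *We have*
$$w(F)=\inf_\beta\sup_{T\in\mathcal S}H(\alpha_{TF}|\beta),$$
*where $\beta$ ranges over partitions of $\hat X$. If $\mathcal S=\{T^n\}$, then $w(T^mF)=w(F)=\max_Ah_A(T,F)$ for all $m$.*

*Proof.* Call the right side $c$. The inequality
$$H\Big(\bigvee_{i\le n}\alpha_{T_iF}\Big)\le H(\beta)+\sum_{i\le n}H(\alpha_{T_iF}|\beta)$$
gives $w(F)\le c$. This settles the case $c=0$.

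If $c>0$, choose $T_n$ successively with $H(\alpha_{T_nF}|\beta_n)>c(1-1/n)$, where $\beta_n$ refines all earlier $\alpha_{T_iF}$. The chain rule gives $w(F)\ge c$.

For $\mathcal S=\{T^n\}$, write $T_n=T^{t_n}$, put $t_0=m$, and take $\beta_n=\bigvee_{j\le t_{n-1}}\alpha_{T^jF}$. Positivity of the conditional entropy forces $m<t_1<t_2<\cdots$. This proves the last assertion. ∎

Define the *defect* of $f\in L^2$ by
$$d(f)=\sup_{T\in\mathcal S}\big(\|f\|_2^2-\|Tf\|_2^2\big)^{1/2},\qquad d(F)=\sum_id(f_i).$$
It is a seminorm, and $d(Tf)\le d(f)\le\|f\|_2$. Its kernel is the common fixed space of the Markov operators $T^*T$. The indicators in this kernel are exactly those of sets in $\mathcal D$. Hence the kernel is $L^2(\mathcal D)$, and it is $\mathcal S$-invariant.

Choosing $R$ so that $\sum_i\|Rf_i\|_2^2$ is nearly minimal shows that
$$\inf_{R\in\mathcal S}d(RF)=0.\tag{5}$$

The operators $\hat T=T\otimes I$ form a Markov semigroup on $\hat X$. It satisfies (J) with $\hat{\mathcal K}$, as one checks on elementary tensors. Its deterministic σ-algebra is $\hat{\mathcal D}$, as one sees by expanding in an orthonormal basis of $L^2[0,1]$.

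The next lemma is a quantitative form of the asymptotic lattice stability of [DF].

**Lemma 3.** *For all $T\in\mathcal S$ and all $a$, $\ \|\hat Tu_a^F-u_a^{TF}\|_1\le d(F)$.*

*Proof.* By continuity we may assume that $F$ takes constant values $c^j\in[0,1]^r$ on the atoms $B_j$ of a partition. Put $p_j=T1_{B_j}$. Then $\sum_jp_j=1$ and
$$\hat Tu_a^F(x,t)=\sum_jp_j(x)\chi_a(c^j,t).$$
By (2) and Cauchy–Schwarz, the norm in question is at most
$$\sum_i\int\sum_jp_j|c_i^j-Tf_i|\le\sum_i\Big(\int\sum_jp_j(c_i^j-Tf_i)^2\Big)^{1/2}=\sum_i\big(\|f_i\|_2^2-\|Tf_i\|_2^2\big)^{1/2}.$$
The last sum is at most $d(F)$. ∎

**Proposition 4.** *If $F$ has $r$ members and $R\in\mathcal S$, then*
$$|w(RF)-\Phi(F|\mathcal K)|\le2^rd(F)^{1/2}.$$
*Hence the same estimate holds with $h^*(\mathcal S,F)$ in place of $w(RF)$.*

*Proof.* Let $P=E_{\hat{\mathcal K}}$, and let $u$ be a finite family of $[0,1]$-valued functions on $\hat X$. The function $P\hat Tu_a=\hat TPu_a$ has the same distribution as $Pu_a$. So $H(\hat Tu|\hat{\mathcal K})=H(u|\hat{\mathcal K})$. We claim that
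$$\inf_\beta\sup_TH(\hat Tu|\beta)=H(u|\hat{\mathcal K}).\tag{6}$$

For fixed $\beta$, the function $H(\cdot|\beta)$ is weakly continuous. By (J) and Jensen's inequality,
$$\sup_TH(\hat Tu|\beta)\ge H(Pu|\beta)\ge\sum_a\int\phi(Pu_a)=H(u|\hat{\mathcal K}).$$

Conversely, the functions $v=\hat TPu_a$ form a precompact set. Given $\varepsilon>0$, choose $\beta\subset\hat{\mathcal K}$ with $\|E_\beta v-v\|_1<\varepsilon^2$ for all of them. Since $E_\beta\hat Tu_a=E_\beta\hat TPu_a$, we get
$$H(\hat Tu|\beta)\le\sum_a\Big(\int\phi(Pu_a)+\varepsilon\Big)$$
for all $T$. This proves (6).

Apply (6) to $u=\hat Ru^F$. Its right side is $\Phi(F|\mathcal K)$. By Lemma 3 and (1), $H(\hat T\hat Ru^F|\beta)$ differs from $H(\alpha_{TRF}|\beta)$ by at most $2^rd(F)^{1/2}$. Now use Lemma 2. ∎

*Proof of Theorem A.* Put $g=f-E_{\mathcal K}f$, so that $Tg=Tf-E_{\mathcal K}Tf$. Given $R\in\mathcal S$ and $\varepsilon>0$, use (5) to choose $R'$ with $d(R'Rf)<\varepsilon^2$. Proposition 4 and Lemma 1, applied to $R'Rf$, give
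$$w(Rf)\ge w(R'Rf)\ge2\log2\,\inf_T\|Tg\|_1-2\varepsilon,$$
$$h^*(\mathcal S,f)\le w(R'Rf)\le\frac\pi{\sqrt3}\|Rg\|_2+2\varepsilon.$$
Let $\varepsilon\to0$ and take infima over $R$.

For optimality, take the Bernoulli shift on $[0,1]^{\mathbb Z}$ with Lebesgue marginals. Here $d=0$ and $\mathcal K$ is trivial, so $h^*(\mathcal S,f)=\Phi(f|\mathcal K)$. The indicator of a set of measure $1/2$ gives equality on the left.

Let $\ell_M$ be $\ell$ truncated at $\pm M$, and put $f(x)=\frac12+\ell_M(x_0)/(2M)$. By (4),
$$\frac{h^*(\mathcal S,f)}{\|f-\frac12\|_2}=\frac{\int\ell_M\ell}{\|\ell_M\|_2}\longrightarrow\frac{\pi}{\sqrt3}\qquad(M\to\infty).$$
So the right constant is optimal too. ∎

For one operator, Lemma 2, (5) and Proposition 4 also give the exact formula
$$\max_Ah_A(T,F)=\lim_n\Phi(T^nF|\mathcal K).$$

## 4. Proof of Theorem B

The main step is to show that, when $h^*$ is finite, functions of small defect are close to deterministic functions.

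**Proposition 5.** *Suppose $h^*(\mathcal S)<\infty$. If $f_n:X\to[0,1]$ and $d(f_n)\to0$, then $\|f_n-E_{\mathcal D}f_n\|_1\to0$.*

*Proof.* For $B\subset\hat X$ put
$$e(B)=\sup_T\int\hat T1_B\cdot\hat T1_{B^c}.$$
This is the squared defect of $1_B$ for the semigroup $\{\hat T\}$. So $e$ is continuous and vanishes exactly on $\hat{\mathcal D}$. We claim that
$$B\in\hat{\mathcal K}\vee\sigma(B_1,B_2,\dots)\quad\Longrightarrow\quad e(B)\le\sum_je(B_j).\tag{7}$$

By continuity, and after adding to the list finitely many sets of $\hat{\mathcal K}$, on which $e=0$, we may assume that $B$ lies in the algebra generated by $B_1,\dots,B_m$. For each set $C$ of this algebra, $\int\hat T1_C\,\hat T1_{C^c}$ is the sum of the nonnegative numbers $\int\hat T1_a\,\hat T1_{a'}$ over the unordered pairs of atoms separated by $C$. Every pair of distinct atoms is separated by some $B_j$. This proves (7).

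Now let $B_n=\{(x,t):t<f_n(x)\}$. By Lemma 3, $\hat T1_{B_n}$ is within $d(f_n)$ in $L^1$ of an indicator. Since $v(1-v)\le\min(v,1-v)$ on $[0,1]$, it follows that $e(B_n)\le d(f_n)$.

Suppose the conclusion fails. By Lemma 1, after passing to a subsequence there is $\varepsilon>0$ such that
$$\sum_nd(f_n)<\infty,\qquad H(\alpha_{f_n}|\hat{\mathcal D})>\varepsilon\quad\text{for all }n.$$
Put $\mathcal G_m=\hat{\mathcal K}\vee\sigma(B_j:j\ge m)$. By (7), $\bigcap_m\mathcal G_m\subset\hat{\mathcal D}$. Thus for each $n$ we have $H(\alpha_{f_n}|\mathcal G_m)>\varepsilon$ for all large $m$. Passing to a further subsequence, we may assume that
$$H(\alpha_{f_n}|\mathcal G_{n+1})>\varepsilon\quad\text{for all }n.$$

Fix $r$ and put $F_n=(f_{n+1},\dots,f_{n+r})$. The chain rule gives $\Phi(F_n|\mathcal K)\ge r\varepsilon$, while $d(F_n)\to0$. Proposition 4 gives $h^*(\mathcal S)\ge r\varepsilon$. As $r$ is arbitrary, this is a contradiction. ∎

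*Proof of Theorem B.* Put $c=H(\mathcal D|\mathcal K)$.

**The lower bound.** If $F$ lists the indicators of the atoms of $\alpha\subset\mathcal D$, then $d(F)=0$ and $\Phi(F|\mathcal K)=H(\alpha|\mathcal K)$. By Proposition 4, $h^*(\mathcal S)\ge c$.

**Finiteness implies splitting.** Suppose $h^*(\mathcal S)<\infty$, so that $c<\infty$. Each $T\in\mathcal S$ embeds $\mathcal D$ into itself and maps $\mathcal K$ onto itself. For $\alpha,\beta\subset\mathcal D$,
$$H(\beta|T\mathcal D)\le H(\beta|T\alpha\vee\mathcal K)=H(\beta\vee T\alpha|\mathcal K)-H(\alpha|\mathcal K)\le c-H(\alpha|\mathcal K).\tag{8}$$
The right side can be made arbitrarily small, so $T\mathcal D=\mathcal D$. Hence $T$ acts on $\mathcal D$ as an automorphism and commutes with $E_{\mathcal D}$.

Given $F$, choose $R_n$ with $d(R_nF)\to0$. By Proposition 5, $R_n(f_i-E_{\mathcal D}f_i)\to0$ for all $i$, in $L^1$ and therefore, by boundedness, in $L^2$. Every bounded function is a linear combination of the members of a collection. By density, $\mathcal S$ splits.

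**Splitting implies $h^*(\mathcal S)\le c$.** Let $F$ be a collection. The space $\ker E_{\mathcal D}$ is invariant. Treating one index $i$ after another, we find $R_n$ with $\|R_n(f_i-E_{\mathcal D}f_i)\|_2\to0$ for all $i$. The collections $G_n=R_nE_{\mathcal D}F$ are $\mathcal D$-measurable, so $d(R_nF)\to0$. By Proposition 4 and (3),
$$h^*(\mathcal S,F)\le w(R_nF)\le\Phi(G_n|\mathcal K)+o(1)\le c+o(1).$$
This proves the formula for $h^*(\mathcal S)$.

**The ergodic case.** We give a measure-algebra version of Rokhlin's skew product argument. Suppose $\mathcal S$ is ergodic and $h^*(\mathcal S)=c<\infty$. For $\alpha\subset\mathcal D$ let
$$I_\alpha=-\sum_{a\in\alpha}1_a\log E_{\mathcal K}1_a.$$
This function increases under refinement, has integral $H(\alpha|\mathcal K)$, and satisfies $TI_\alpha=I_{T\alpha}$. Comparing with $I_{\alpha\vee T\alpha}$ gives
$$\|TI_\alpha-I_\alpha\|_1\le2\big(c-H(\alpha|\mathcal K)\big).$$
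Choose increasing $\alpha_n\subset\mathcal D$ with $H(\alpha_n|\mathcal K)\to c$. The monotone limit of $I_{\alpha_n}$ is invariant, so it is the constant $c$. By (8) with $T$ the identity, $\mathcal D=\mathcal K\vee\bigvee_n\alpha_n$.

Encode the sequence of atoms $(\alpha_n(x))_n$ by a real random variable $Z(x)$. Let $\nu_x$ be its conditional distribution given $\mathcal K$. Then $\nu_x(\{Z(x)\})=e^{-c}$ almost surely. Hence almost every $\nu_x$ is carried by atoms of mass $e^{-c}$, and $k=e^c$ is an integer.

Let $\xi$ record the rank of $Z(x)$ among the $k$ atoms of $\nu_x$. Then $\xi$ is uniform and independent of $\mathcal K$, and $\mathcal D=\mathcal K\vee\xi$. Conversely, any such $\xi$ gives $H(\mathcal D|\mathcal K)=\log k$. ∎

## 5. Proof of Theorem C

### A lemma on tails

The following is a version of a lemma of Rokhlin and Sinai (see [Ro, §7]) for an arbitrary sub-invariant σ-algebra.

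**Lemma 6.** *Let $\tau$ be an automorphism, let $\tau^{-1}\mathcal G\subset\mathcal G$, and put $\mathcal G_\infty=\bigvee_m\tau^m\mathcal G$. For every partition $\gamma$ and every $\alpha\subset\mathcal G_\infty$,*
$$\lim_{p\to\infty}H(\alpha|\mathcal G\vee\gamma_p^\infty)=H(\alpha|\mathcal G).$$

*Proof.* By (1) we may assume that $\alpha\subset\tau^m\mathcal G$ for some $m\ge0$. Put $L(p,q)=H(\gamma_p^q|\mathcal G)$, with $L(p+1,p)=0$, and
$$\Delta(p,q)=H(\gamma_p^q|\mathcal G)-H(\gamma_p^q|\tau\mathcal G)=L(p,q)-L(p+1,q+1).$$
By the chain rule, $\Delta(p,q)$ is nondecreasing in $q$. Also
$$\sum_{q=p}^{p+N-1}\Delta(p,q)=\sum_{q=p}^{p+N-1}\big[L(p,q)-L(p+1,q)\big]-L(p+1,p+N).$$
The bracket tends to $H(\gamma|\gamma_1^\infty\vee\tau^p\mathcal G)$ as $q\to\infty$. The chain rule gives $L(p+1,p+N)\ge NH(\gamma|\gamma_1^\infty\vee\mathcal G_\infty)$. Dividing by $N$ and letting $N\to\infty$, we obtain
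$$\sup_q\Delta(p,q)\le\delta_p:=H(\gamma|\gamma_1^\infty\vee\tau^p\mathcal G)-H(\gamma|\gamma_1^\infty\vee\mathcal G_\infty).$$
By martingale convergence, $\delta_p\downarrow0$. Finally,
$$\begin{aligned}H(\alpha|\mathcal G)-H(\alpha|\mathcal G\vee\gamma_p^q)&=H(\gamma_p^q|\mathcal G)-H(\gamma_p^q|\mathcal G\vee\alpha)\\&\le L(p,q)-L(p+m,q+m)\le m\delta_p.\end{aligned}$$
Let $q\to\infty$ and then $p\to\infty$. ∎

**Lemma 7.**

(i) *If $\tau^m\mathcal G$ increases to the whole σ-algebra, then $\mathcal G$ satisfies* (K).

(ii) *The Pinsker σ-algebra $\Pi(\tau)$ satisfies* (K), *and it lies in every σ-algebra that satisfies* (K).

*Proof.* (i) Apply Lemma 6 to a partition $\alpha\subset\bigcap_p(\mathcal G\vee\gamma_p^\infty)$.

(ii) This is classical, and we include the short proof. If $\beta\subset\Pi(\tau)$, then $H(\beta|\beta_1^\infty)=0$, so $\beta\subset\beta_p^\infty$ for all $p$. This gives the second assertion.

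Let $\alpha\subset\bigcap_p(\Pi(\tau)\vee\gamma_p^\infty)$. Lemma 6 with $\mathcal G=\Pi(\tau)\vee\alpha_1^\infty$ gives $H(\alpha|\Pi(\tau)\vee\alpha_1^\infty)=0$. For $\beta\subset\Pi(\tau)$, Lemma 6 with $\mathcal G=\alpha_1^\infty$ gives
$$H(\alpha|\alpha_1^\infty)=\lim_pH(\alpha|\alpha_1^\infty\vee\beta_p^\infty)\le H(\alpha|\alpha_1^\infty\vee\beta).$$
Taking the infimum over $\beta$ gives $h(\tau,\alpha)=0$, so $\alpha\subset\Pi(\tau)$. ∎

### The boundary

All our quantities depend only on the measure algebra. Passing to the Stone model if necessary [EFHN, Chapter 12], we may assume that $T$ is the transition operator of a stationary Markov chain $(x_n)_{n\in\mathbb Z}$.

Let $S$ be the shift, with $x_n\circ S=x_{n+1}$, and put $Ug=g\circ S$. Let $\mathcal B_{\le n}$ and $\mathcal B_{\ge n}$ be generated by the indicated coordinates. Put
$$\mathcal T=\bigcap_n\mathcal B_{\le n},\qquad Q=E_{\mathcal T}.$$
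Thus $\partial T=S|_{\mathcal T}$. We identify $f$ with $f(x_0)$, and $\Sigma$ with $\sigma(x_0)$.

The Markov property and martingale convergence give, in $L^2$,
$$U^{-n}T^nf=E(f|\mathcal B_{\le-n})\longrightarrow Qf.\tag{9}$$
For $g\in L^2(\mathcal T)$ put $g_m=E(U^mg|\Sigma)$. Similarly, $U^{-m}g_m=E(g|\mathcal B_{\ge-m})\to g$, and so
$$\|Qg_m-U^mg\|_2\longrightarrow0.\tag{10}$$

By (9), $d(f)^2=\|f\|_2^2-\|Qf\|_2^2$. Also $\mathcal B_{\le0}\cap\mathcal B_{\ge0}=\Sigma$ by the Markov property. Therefore
$$\mathcal D=\mathcal T\cap\Sigma=\mathcal T\cap\mathcal B_{\ge0}.$$
On $L^2(\mathcal D)$ we have $T=U$, because $Tf=E(Uf|\mathcal B_{\le0})$.

**Proposition 8.** *In the system $\partial T$, the σ-algebra $\mathcal D$ satisfies* (K). *Consequently $\Pi(\partial T)=\Pi$.*

*Proof.* Let $\gamma\subset\mathcal T$. The σ-algebra $\bigcap_p(\mathcal D\vee\gamma_p^\infty)$ lies in $\mathcal T$. By Lemma 7(i), applied to $S$ and $\mathcal B_{\ge0}$, it also lies in $\mathcal B_{\ge0}$. So it equals $\mathcal D$. By Lemma 7(ii), $\Pi(\partial T)\subset\mathcal D$, and there $T=U$. ∎

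In particular, $T$ acts on $\Pi$ as an automorphism.

### Proof of (a)

This adapts the arguments of [Ma, Au]. By (9) and (3),
$$h_A(T,F)=h_A(U,QF).\tag{11}$$
By (3), $h_A(U,G)$ is $L^1$-continuous in $G$. It is unchanged when $G$ is replaced by $U^mG$. So (10) and (11) show that $h_A(T)$ is the supremum of $h_A(U,G)$ over all $\mathcal T$-measurable collections $G$. By continuity we may restrict to simple $G$.

Let $\gamma$ be the partition generated by a simple $G$, and let $\iota$ be the partition of $[0,1]$ cut at the values of its members. Then $\alpha_{U^nG}$ is coarser than $S^{-n}\gamma\times\iota$ for every $n$. Hence $h_A(U,G)\le h_A(S,\gamma)$, with equality when $G$ lists the indicators of $\gamma$. ∎

### Proof of (b)

Put $g=Qf$ and $\hat S=S\times\mathrm{id}$. By (11), $h(T^k,f)=h(\hat S^k,\alpha_g)$.

For $\beta\subset\Pi$ and any partition $\iota$ of $[0,1]$, we have $h(\hat S^k,\beta\times\iota)=0$. So $h(T^k,f)\le H(\alpha_g|\beta\times\iota)$. Taking the infimum gives $h(T^k,f)\le\Phi(g|\Pi)$.

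On the other hand, conditioning on $t$ and using the chain rule gives
$$h(T^k,f)\ge\int_0^1H\big(\alpha_g^t\,\big|\,(\alpha_g^t)_k^\infty\big)\,dt.$$
By Lemma 7(ii) and Proposition 8, the tail of $\alpha_g^t$ lies in $\Pi$. As $k\to\infty$, the integrand therefore increases to a limit that is at least $H(\alpha_g^t|\Pi)$. Hence
$$\sup_kh(T^k,f)=\Phi(g|\Pi).$$
By (9), $\|T^n(f-E_\Pi f)\|_p\to\|g-E_\Pi g\|_p$ for $p=1,2$. Now apply Lemma 1. ∎

### Proof of (c)

We use the easy half of the Krug–Newton argument [KN]. For every finite $N\subset\mathbb Z$, the chain rule gives
$$H\Big(\bigvee_{j\in N}S^{-j}\gamma\Big)\ge|N|\,h(S,\gamma).$$
If the gaps of $A$ are eventually at least $k$, it follows that $h_A(S,\gamma_0^{k-1})\ge k\,h(S,\gamma)$. By (a), $h_A(T)\ge k\,h(T)$. This proves the equivalence of conditions 1 and 2, and the final assertion.

Since $h(T^k,f)\le k\,h(T,f)$, part (b) shows that $h(T,f)=0$ if and only if $T^n(f-E_\Pi f)\to0$. By subadditivity in $F$, $h(T)=0$ if and only if this convergence holds for all $f$. As $T$ is isometric on $L^2(\mathcal D)$, this says precisely that $\mathcal D=\Pi$ and $T$ splits. ∎

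## 6. Proof of Theorem D and Corollary E

Necessity of (K) is Proposition 8. For sufficiency, let $\tau$ act on $(Y,\mathcal Y,\nu)$ and let $\mathcal C$ satisfy (K).

Step 1 adapts the Rokhlin–Sinai construction of a perfect partition. The idea in Step 2 of averaging conditional expectations along a filtration comes from [GMC]; see also [Ve]. Here these expectations need not commute with their translates, because $\mathcal C$ need not be strictly invariant.

### Step 1: a filtration

We construct a σ-algebra $\mathcal A$ with
$$\tau^{-1}\mathcal A\subset\mathcal A,\qquad\bigvee_{j\in\mathbb Z}\tau^j\mathcal A=\mathcal Y,\qquad\bigcap_{j\in\mathbb Z}(\mathcal C\vee\tau^j\mathcal A)=\mathcal C.\tag{12}$$

Take increasing partitions $\xi_i$ that generate $\mathcal Y$. We choose nonnegative integers $n_1,j_1,n_2,j_2,\dots$ so that $\mathcal A_k=\bigvee_{i\le k}(\xi_i)_{n_i}^\infty$ satisfies
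$$H(\xi_i|\mathcal C\vee\tau^{-j_i}\mathcal A_k)>H(\xi_i|\mathcal C)-1/i\qquad(i\le k).\tag{13}$$

Suppose this is done up to $k-1$. For each $i<k$, apply Lemma 6 with $\mathcal G=\mathcal C\vee\tau^{-j_i}\mathcal A_{k-1}$, $\alpha=\xi_i$ and $\gamma=\xi_k$. It shows that (13) persists for $i<k$ if $n_k$ is large. Since $\mathcal A_k\subset(\xi_k)_0^\infty$, property (K) then gives (13) for $i=k$ if $j_k$ is large.

Put $\mathcal A=\bigvee_k\mathcal A_k$. The first two properties in (12) are clear. Let $\mathcal C'\supset\mathcal C$ be the intersection in (12). The quantity $H(\xi|\mathcal C)-H(\xi|\mathcal C')$ is nonnegative and increases when $\xi$ is refined. By (13), it is at most $1/i$ at $\xi_i$. So it vanishes on every partition coarser than some $\xi_i$, and by (1) on all partitions. Hence $\mathcal C'=\mathcal C$.

### Step 2: the operator

Let $Vg=g\circ\tau$. Let $E_{i,l}$ be conditional expectation onto $\tau^i\mathcal C\vee\tau^l\mathcal A$. These σ-algebras increase in both indices, and $V^{-1}E_{i,l}V=E_{i+1,l+1}$. With $p_j=2^{-|j|}/3$, define Markov operators
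$$M_i=\sum_{j\in\mathbb Z}p_jE_{i,i+j},\qquad T=VM_0.$$
Then
$$V^{-n}T^{n-m}V^m=M_{n-1}\cdots M_m\qquad(n>m).\tag{14}$$

If $\|Tg\|_2=\|g\|_2$, then $E_{0,j}g=g$ for all $j$, so $g\in L^2(\mathcal C)$ by (12). Conversely, $T=V$ on the invariant space $L^2(\mathcal C)$. Hence $\mathcal D=\mathcal C$.

We next show that $\Lambda_n=M_{n-1}\cdots M_0$ converges in norm. Let $J_0,J_1,\dots$ be independent with law $(p_j)$. Then $\Lambda_n$ is the expectation of the random product
$$E_{n-1,\,n-1+J_{n-1}}\cdots E_{1,\,1+J_1}E_{0,\,J_0}.$$
By the Borel–Cantelli lemma, $i+J_i\to\infty$ almost surely. Let $N$ be the first index at which $i+J_i$ attains its minimum. Every factor with $i>N$ is the identity on the range of the factor with index $N$. The product is therefore the same for all $n>N$, and
$$\|\Lambda_{n'}-\Lambda_n\|\le2\Pr(N\ge n)\qquad(n'\ge n).$$
So $\Lambda_n$ converges to an operator $\Lambda$.

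We also have, for every $g\in L^2(\nu)$,
$$\lim_{m\to\infty}\sup_{n>m}\|M_{n-1}\cdots M_mg-g\|_2=0.\tag{15}$$
Indeed, if $g$ is $\tau^l\mathcal A$-measurable, this norm is at most
$$\sum_{i\ge m}\|M_ig-g\|_2\le2\|g\|_2\sum_{i\ge m}\Pr(J_0<l-i),$$
which tends to zero. Such functions are dense by (12).

### Step 3: the boundary

Form the stationary chain of $T$, with the notation of Section 5. Put $W_ng=U^{-n}V^ng=g(\tau^nx_{-n})$. Each $W_n$ is an isometry that maps indicators to indicators. For $n>m$, (14) gives
$$\langle W_mg,W_ng\rangle=\langle T^{n-m}V^mg,V^ng\rangle=\langle M_{n-1}\cdots M_mg,g\rangle.$$
By (15), $W_ng$ converges in $L^2$. The limit $W:L^2(\nu)\to L^2(\mathcal T)$ is induced by an embedding of measure algebras, and $WV=UW$.

The range of $W$ is closed and invariant under $U$ and $U^{-1}$. By (9) and (14),
$$Qf=\lim_nU^{-n}T^nf=\lim_nW_n\Lambda_nf=W\Lambda f.$$
Together with (10), this shows that $W$ is onto $L^2(\mathcal T)$.

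Finally, $V=T=U$ on $L^2(\mathcal C)=L^2(\mathcal D)$, so $W$ is the identity there. Thus $W$ is an isomorphism of $\tau$ with $\partial T$ carrying $\mathcal C$ to $\mathcal D$. ∎

*Proof of Corollary E.* By Lemma 7(ii), Theorem D applies to $\tau=\partial T$ and $\mathcal C=\Pi(\tau)$. Call the resulting operator $T'$. By Theorem C(a), $h_A(T')=h_A(T)$ for all $A$, so $h(T')>0$. The deterministic factor of $T'$ has zero entropy. By Theorem C(c), $T'$ does not split. ∎

**Remark.** Property (K) implies relative mixing, as Austin suspected. If $E_{\mathcal C}g=0$ and $f$ is measurable with respect to a partition $\gamma$, then
$$\|E_{\mathcal C}(g\cdot f\circ\tau^n)\|_1\le\|f\|_\infty\,\|E(g|\mathcal C\vee\gamma_n^\infty)\|_1\longrightarrow0.$$
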